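# Primitive root densities in unbounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moree and Stevenhagen express the density in a primitive root problem of rank $r$ over $\mathbf Q$ as a character sum with $2^r$ terms. We show that the absolute values of these terms, raised to the power $2/3$, add up to at most $1$, for every rank and all splitting conditions. We determine the optimal exponent over every number field, allow infinite rank, and extend the formula, with an exponent below $1$, to all semiabelian varieties. For a class of conditions containing those of the higher rank Artin conjecture, we find the optimal growth rate of the number of Euler products needed for a given precision. Over $\mathbf Q$ we also obtain an algorithm, a conditional lower bound for its problem, and a general vanishing criterion.

## 1. Introduction

In 1927 Artin predicted that the primes modulo which a given integer $a$ is a primitive root have a density, equal to an Euler product. The factor at $p$ is the probability that a prime does not split completely in $\mathbf Q(\mu_p,a^{1/p})$. These fields need not be independent, and the density that Hooley [3] derived from the generalized Riemann hypothesis (GRH) is in general a sum of two Euler products. Lenstra, Moree and Stevenhagen [7] traced the second product to a quadratic character. Moree and Stevenhagen [10] replaced $a$ by a group of rank $r$ and found $2^r$ characters. We ask how many of these matter.

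Let $K$ be a number field with $w$ roots of unity and discriminant $\Delta$, and let $\Gamma\subset K^*$ be any subgroup. For a prime $p$, let $K_p$ be generated over $K$ by all $p$-power roots of elements of $\Gamma$. Write $P$ for the set of primes not dividing $w\Delta$, and $K_0$ for the compositum of the $K_p$ with $p\notin P$. For $K=\mathbf Q$ this means $K_0=K_2$.

Give $G_i=\operatorname{Gal}(K_i/K)$ its normalized Haar measure $\nu_i$. The Galois group $G$ of the compositum of all $K_p$ is a closed subgroup of $A=G_0\times\prod_{p\in P}G_p$. Splitting conditions are described by a product $S=S_0\times\prod_{p\in P}S_p\subset A$ of Borel sets. Their *density* $\delta(S)$ is the normalized Haar measure of $G\cap S$ in $G$.

For finitely generated $\Gamma$ and conditions on the index of its reductions, $\delta(S)$ is the density of the corresponding set of primes under GRH [5, 6]. See [8] for recent proofs of that hypothesis. Our statements concern $\delta(S)$ itself and do not use it.

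The main theorem of [10] says, for $K=\mathbf Q$ and finitely generated $\Gamma$, that
$$\delta(S)=\sum_{\chi\in X}\delta_\chi(S),\qquad \delta_\chi(S)=\prod_i\int_{S_i}\chi_i\,d\nu_i. \tag{1.1}$$
Here $X$ is the group of characters $\chi=\prod_i\chi_i$ of $A/G$. Palenstijn [11] proved that entanglement groups of radical extensions are abelian in general. He obtained such formulas for primitive and near-primitive roots in finite rank over number fields, and for one-dimensional tori. Tronto [14] developed entanglement groups for commutative algebraic groups. Perucca and Shparlinski [12] bounded the correction factor in Artin's conjecture in terms of $K$ alone.

Our main result, Theorem 3.3, is that 1.1 holds for every $\Gamma$, of finite or infinite rank, and that its terms always satisfy
$$\sum_{\chi\in X}|\delta_\chi(S)|^s\le 1,\qquad\text{where}\quad \frac1s=\frac12+\frac1t,\quad (w-1)^t+(w-1)=w^t. \tag{1.2}$$
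For every $K$, the exponent is optimal: with a smaller one the sums are unbounded (Theorem 3.7). For $K=\mathbf Q$ we have $s=2/3$, and the $N$ largest terms give $\delta(S)$ within $N^{-1/2}$, whatever the rank. The result extends, with some $s<1$, to arbitrary groups of rational points on semiabelian varieties. We do not determine the optimal exponent in that generality.

In Artin's conjecture for a group of rank $r$, the complement of $S_p$ has measure at most $p^{-r}$ for almost all $p$. For such conditions, the worst-case number of Euler products needed for precision $e^{-\kappa}$ is
$$\exp\Big((c_w+o(1))\sqrt{\kappa/\log\kappa}\Big), \tag{1.3}$$
with an explicit constant $c_w$. A truncation of 1.1 achieves this, and no other sum of Euler products does better. The precise statement is Theorem 4.4.

Section 2 describes $G$ inside $A$, and Sections 3 and 4 prove 1.2 and 1.3. Section 5 turns 1.3 into a running time over $\mathbf Q$. Under the exponential time hypothesis, this running time is optimal up to the constant in the exponent. Section 6 treats vanishing over $\mathbf Q$.

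## 2. Radical extensions of number fields

We work in a setting that also covers semiabelian varieties. Let $L$ be a number field with $w$ roots of unity, and $P$ a cofinite set of primes containing no divisor of $w$. For a family of fields indexed by the primes, the index $0$ denotes the compositum of the members with $p\notin P$. Put $\mathbf Z_0=\prod_{p\notin P}\mathbf Z_p$, and let $i$ range over $\{0\}\cup P$.

Suppose that for every prime $p$ we have a Galois extension $F_p\supset L(\mu_{p^\infty})$ of $L$, and that
$$\operatorname{Gal}(\overline L/L)\longrightarrow\prod_i\operatorname{Gal}(F_i/L)\quad\text{is surjective.} \tag{2.1}$$
Let $\Omega_p$ be obtained from $F_p$ by adjoining all $p$-power roots of all elements of $L^*$. Put $H_i=\operatorname{Gal}(\Omega_i/L)$, and let $H$ be the image of $\operatorname{Gal}(\overline L/L)$ in $A=\prod_iH_i$. We view each $H_i$ as a subgroup of $A$.

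By Kummer theory, $V_i=\operatorname{Gal}(\Omega_i/F_i)$ is a $\mathbf Z_i$-module on which $H_i$ acts through the cyclotomic character $\varepsilon$. Put $V=\prod_iV_i$. The $V_i$ have coprime orders, so the closed subgroup $H\cap V$ is the product of its projections. Condition 2.1 says that $A=HV$.

Take $v\in V_i$ and $\alpha\in\operatorname{Gal}(F_i/L)$. Choose $g\in H$ with $g_i=v$, and $h\in H$ inducing $\alpha$ on $F_i$ and the identity on the other $F_j$. On each $F_j$, one of $g$ and $h$ is trivial. Hence $hgh^{-1}g^{-1}$ lies in $H\cap V$, and its $i$-component $v^{\varepsilon(\alpha)-1}$ lies in $H$. The numbers $\varepsilon(\alpha)-1$ generate the ideal $w\mathbf Z_i$, so $V_i^w\subset H$.

For $p\in P$ we have $V_p^w=V_p$, and therefore $A=HV_0$. Thus $H$ projects onto $\prod_{p\in P}H_p$, and for every $h_p\in H_p$ there is $v\in V_0$ with $vh_p\in H$. As $V_0$ is abelian and $V_0^w\subset H$, all commutators and $w$-th powers in $H_p$ belong to $H$.

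Let $N_p\subset H_p$ be the closed subgroup they generate. It contains $V_p$. Put $Q_p=H_p/N_p$ and $Q=\prod_{p\in P}Q_p$. Modulo $\prod_pN_p$, the group $A$ is generated by $H$ and the central subgroup $Q$, because $H$ projects onto $H_0$. So $H$ is normal in $A$.

These properties pass to quotients, which proves the following.

**2.2. Theorem.** *Assume 2.1. For every prime $p$, let $L_p\subset\Omega_p$ be Galois over $L$, and define $H_i$, $A$, $H$, $N_p$ and $Q_p$ with $L_p$ in place of $\Omega_p$. Then $H$ is normal in $A$, contains $\prod_{p\in P}N_p$, and projects onto $H_0$ and onto $\prod_{p\in P}H_p$. The group $A/H$ is a quotient of $Q$, and also of the image of $V_0$ in $H_0$. Each $Q_p$ is an abelian quotient of $\operatorname{Gal}(F_p/L)$ of exponent dividing $w$.* ∎

For $\Gamma\subset K^*$, take $L=K$, $F_p=K(\mu_{p^\infty})$, $L_p=K_p$ and $P=\{p\nmid w\Delta\}$, so that $H=G$. An inertia group over $p\in P$ acts on $F_p$ as the full group $\mathbf Z_p^*$, and trivially on the other $F_i$. This gives 2.1. If $\Gamma$ is finitely generated of rank $r$, then $\operatorname{Gal}(K_0/F_0)$ embeds in $\mathbf Z_0^r$. We conclude that
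$$\#Q_p\le w\ \text{ for every }\Gamma,\qquad \#X\le w^r\ \text{ for }\Gamma\text{ of rank }r. \tag{2.3}$$

For a semiabelian variety $\mathcal G$ over $K$ and a subgroup $\Gamma\subset\mathcal G(K)$, let $K_p$ be the field of definition of all $p$-power division points of $\Gamma$.

**2.4. Proposition.** *There are a finite extension $L/K$, fields $F_p$ satisfying 2.1, and an integer $n$, all depending only on $\mathcal G/K$, with the following property. For every $\Gamma\subset\mathcal G(K)$, Theorem 2.2 applies to $L_p=LK_p$, and $\#Q_p\le n$ for all $p\in P$.*

**Proof.** Write $\mathcal G$ as an extension of an abelian variety $\mathcal B$ by a torus $\mathcal T$. By the Mordell–Weil theorem, $\mathcal G(K)=\Gamma'+\mathcal T(K)$ for a group $\Gamma'$ with finitely many generators, say $k$. The field generated by $\mu_{p^\infty}$ and the $p$-power division points of $\Gamma'$ is cut out by
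$$\rho_p=\mathbf Z_p(1)\oplus T_p[\mathbf Z^k\to\mathcal G].$$
The second summand is the Tate module of a 1-motive, a successive extension of $T_p\mathcal T$, $T_p\mathcal B$ and $\mathbf Z_p^k$. The rank $m$ of $\rho_p$ does not depend on $p$.

Serre's criterion [13, Théorème 1] applies to representations $\rho_p$ of the Galois group of a number field in $\mathrm{GL}_m(\mathbf Z_p)$. Suppose that inertia at places $v\nmid p$ has pro-$p$ image under $\rho_p$, and trivial image for $v$ outside a fixed finite set. Then, over some finite extension, the joint image of the $\rho_p$ is the product of their images.

Our $\rho_p$ are unramified at all $v\nmid p$ where $\mathcal G$ has good reduction and the generators of $\Gamma'$ are integral. Pass to a finite extension over which $\mathcal T$ splits and $\mathcal B$ is semistable. Inertia at $v\nmid p$ then acts unipotently, so its image is pro-$p$. Serre's criterion gives a further extension $L$ over which the fields $F_p$ cut out by the $\rho_p$ satisfy 2.1. Let $P$ consist of the primes not dividing the number $w$ of roots of unity in $L$.

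A $p$-power division point of $\Gamma$ is the sum of one of $\Gamma'$ and one of $\mathcal T(K)$ inside $\mathcal T$. Since $\mathcal T$ splits over $L$, we get $LK_p\subset\Omega_p$.

For $p\in P$, the group $Q_p$ is a quotient of a subgroup of $\mathrm{GL}_m(\mathbf F_p)$. For a prime $\ell\mid w$, a Sylow $\ell$-subgroup of that subgroup is monomial over $\overline{\mathbf F}_p$. It has a diagonal subgroup of index at most $m!$, so it is generated by $m+m!$ elements. We may take $n=w^{m+m!}$. ∎

## 3. Entanglement correction in arbitrary rank

For $n\ge2$, the function $(1-1/n)^t+(n-1)n^{-t}$ decreases from $2-2/n$ at $t=1$ to $1-1/n$ at $t=2$. We can therefore define $t=t(n)\in[1,2)$ and $s=s(n)\in[2/3,1)$ by
$$(n-1)^t+(n-1)=n^t,\qquad \frac1s=\frac12+\frac1t. \tag{3.1}$$
For a function $f$ and a character $\xi$ on a finite abelian group, $\hat f(\xi)$ denotes the mean value of $f\xi$.

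**3.2. Lemma.** *If $f$ is a $[0,1]$-valued function on an abelian group of order at most $n$, then $\sum_\xi|\hat f(\xi)|^t\le1$.*

**Proof.** The sum is convex in $f$, so we may suppose that $f$ is the indicator function of a subset. The empty and the full subset are clear. Otherwise the complement has density $\eta\in[1/n,1)$. The nontrivial coefficients satisfy $\sum|\hat f(\xi)|^2=\eta(1-\eta)$, so Hölder's inequality gives
$$\sum_\xi|\hat f(\xi)|^t\le(1-\eta)^t+(n-1)^{1-t/2}\big(\eta(1-\eta)\big)^{t/2}.$$
With $z=\eta/(1-\eta)\ge1/(n-1)$, the right side is at most $1$ precisely when
$$\frac{(1+z)^t-1}{z}\cdot z^{1-t/2}\ge(n-1)^{1-t/2}.$$
Both factors on the left are nondecreasing in $z$, and 3.1 gives equality at $z=1/(n-1)$. ∎

**3.3. Theorem.** *In the situation of Theorem 2.2, suppose that $\#Q_p\le n$ for all $p\in P$, and put $s=s(n)$. Let $X$ be the character group of $A/H$. For every product $S=\prod_iS_i\subset A$ of Borel sets, the measure $\delta(S)$ of $H\cap S$ in $H$ satisfies*
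$$\delta(S)=\sum_{\chi\in X}\delta_\chi(S)\qquad\text{and}\qquad\sum_{\chi\in X}|\delta_\chi(S)|^s\le1,$$
*with $\delta_\chi(S)$ as in 1.1. After removal of the $N$ largest terms, the absolute values of the others add up to at most $N^{1-1/s}$.*

*In particular, 1.1 and 1.2 hold for every number field $K$ and every subgroup $\Gamma\subset K^*$.*

**Proof.** For $p\in P$, let $f_p:Q_p\to[0,1]$ give the relative measure of $S_p$ in each coset of $N_p$. Averaging over $\prod_pN_p\subset H$ yields
$$\delta(S)=\int_H\mathbf 1_{S_0}(h_0)\prod_{p\in P}f_p(h_pN_p)\,dh. \tag{3.4}$$

The image of $H$ in $H_0\times Q$ projects onto both factors. By Goursat's lemma it equals $\{(h_0,q):\varphi(h_0)=qR\}$, for a closed subgroup $R\subset Q$ and a continuous surjective homomorphism $\varphi:H_0\to Q/R$. Thus $X$ is identified with the character group of $Q/R$. The character $\xi$ corresponds to the $\chi$ with $\prod_{p\in P}\chi_p=\xi$ and $\chi_0=\xi^{-1}\circ\varphi$.

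For $y\in Q/R$, let $f(y)$ be the mean of $\prod_pf_p$ on the coset $y$, and $g(y)$ the relative measure of $S_0$ in $\varphi^{-1}(y)$. Given $y$, the coordinates $h_0$ and $q$ are independent. So 3.4 equals $\int_{Q/R}fg$, and Parseval's identity gives $\delta(S)=\sum_\chi a_\chi b_\chi$, where
$$a_\chi=\int f\xi=\prod_{p\in P}\int_{S_p}\chi_p\,d\nu_p,\qquad b_\chi=\int g\xi^{-1}=\int_{S_0}\chi_0\,d\nu_0.$$
This is the first formula.

Parseval's identity also gives $\sum|b_\chi|^2\le1$. Next, sum $|a_\chi|^t$ over those $\chi$ for which $\xi$ is supported on a finite set $P'\subset P$. By Lemma 3.2 the result is at most
$$\prod_{p\in P'}\sum_{\xi_p}|\hat f_p(\xi_p)|^t\le1.$$
Letting $P'$ grow, we get $\sum|a_\chi|^t\le1$. Since $s/t+s/2=1$, Hölder's inequality gives $\sum|a_\chi b_\chi|^s\le1$.

A term outside the $N$ largest has absolute value at most $N^{-1/s}$. Such terms therefore contribute at most $(N^{-1/s})^{1-s}\sum|\delta_\chi(S)|^s\le N^{1-1/s}$. The last assertion follows from 2.3. ∎

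**3.5. Corollary.** *Let $\mathcal G$ be a semiabelian variety over $K$. There are a finite extension $L/K$ and a number $s<1$ with the following property. For every $\Gamma\subset\mathcal G(K)$ and all Borel sets $S_p\subset\operatorname{Gal}(K_p/K)$, the density $\delta(S)$ is the mean of $[L:K]$ character sums of the form 1.1, each satisfying $\sum|\delta_\chi|^s\le1$.*

**Proof.** Take $L$ and $n$ from Proposition 2.4, and split $\operatorname{Gal}(\overline K/K)$ into cosets $\sigma\operatorname{Gal}(\overline K/L)$. For fixed $\sigma$, the condition $(\sigma h)|_{K_p}\in S_p$ depends only on the restriction of $h$ to $LK_p$. Apply Theorem 3.3 on each coset. ∎

**3.6. Remark.** In [10, Theorem 3.2], automorphism groups $A_p$ of groups of radicals take the place of our $G_p$. They agree, except that $G_2$ has index $2$ in $A_2$ when the character $\chi_{[2]}$ of that paper occurs. In that case the terms for $\chi$ and $\chi\chi_{[2]}$ add up to one of ours. The inequality also holds for the uncombined terms. Indeed, the numbers $|b_\chi|+|b_{\chi\chi_{[2]}}|$ are the maxima of the absolute values of two Fourier coefficients, one for each coset of $G_2$, so one loses at most a constant factor. We use the combined terms throughout.

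The constant $1$ in 1.2 is attained for $S=A$. To test the exponent, we construct groups with many characters.

Let $p_1<\dots<p_r$ be the smallest primes in $P$ congruent to $1\bmod w$. Choose a character $\psi_i$ of order $w$ of $\operatorname{Gal}(K(\mu_{p_i})/K)=\mathbf F_{p_i}^*$. By Kummer theory it cuts out a field $K(\gamma_i^{1/w})$. This field is totally ramified over $p_i$ and unramified at the other finite places. At a place over $p_i$, the valuation of $\gamma_i$ is therefore prime to $w$, and those of the other $\gamma_j$ are divisible by $w$. Hence $\Gamma_r=\langle\gamma_1,\dots,\gamma_r\rangle$ has rank $r$.

For $\Gamma=\Gamma_r$, each $\psi_i$ factors through both $G_{p_i}$ and $G_0$, and $\psi=(\psi_i)_i$ maps $G_0$ onto $\mu_w^r$. Every character $\xi$ of $\mu_w^r$ thus gives an element of $X$.

**3.7. Theorem.** *Let $K$ be a number field with $w$ roots of unity, and $0<s'<s(w)$. Then $\sum_\chi|\delta_\chi(S)|^{s'}$ is unbounded as $S$ and the finitely generated group $\Gamma\subset K^*$ vary.*

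**Proof.** Take $\Gamma=\Gamma_r$, with $S_{p_i}=\{\psi_i\ne1\}$ and $S_p=G_p$ for the other $p\in P$. There are $M_j=\binom rj(w-1)^j$ characters $\xi$ with exactly $j$ nontrivial components. For these,
$$|a_\chi|=a_j:=(1-1/w)^{r-j}w^{-j}.$$
By 3.1 we have $\sum_jM_ja_j^t=1$. Fix $j$ with $M_ja_j^t\ge1/(r+1)$, and put $M=M_j$. As $a_j\le(1-1/w)^r$, the number $M$ grows exponentially with $r$. In particular $j>0$ for large $r$.

We choose $S_0$ by the random sign method of Salem and Zygmund. Form the real function $h=\sum\epsilon_\xi\xi$ over these $M$ characters, with independent random signs on the sets $\{\xi,\xi^{-1}\}$. At each point, Hoeffding's inequality bounds the probability of $|h|>\lambda$ by $2e^{-\lambda^2/4M}$. For $\lambda=2\sqrt{M\log(4w^r)}$, some choice of signs therefore gives $|h|\le\lambda$ on all of $\mu_w^r$.

Since $\nu_0$ has no atoms, we can choose $S_0$ with relative measure $(1+h(x)/\lambda)/2$ in each fibre $\psi^{-1}(x)$. Our $M$ characters then have $|b_\chi|=1/(2\lambda)$, so
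$$|\delta_\chi(S)|\gg_w r^{-3/2}M^{-1/t-1/2}=r^{-3/2}M^{-1/s}.$$
The sum of their $s'$-th powers is $\gg_w r^{-3/2}M^{1-s'/s}$, which tends to infinity. ∎

If $w$ is a power of $2$, this $S_0$ can be defined by a condition in $K_2$ alone. For other $w$ it couples the primes dividing $w$.

Over $\mathbf Q$, the tail bound $N^{-1/2}$ is sharp up to a constant factor for every $N$. Take $r$ even with $2N\le2^r<8N$, and write $\psi_i=(-1)^{x_i}$. Keep the $S_p$ above, and define $S_0$ by $x_1x_2+\dots+x_{r-1}x_r=0$ in $\mathbf F_2$. All $2^r$ terms then have absolute value at least $2^{-3r/2-1}$. After removal of any $N$ of them, the remaining absolute values add up to more than $1/(12\sqrt N)$.

## 4. Artin's conjecture for subgroups of growing rank

Let $\Gamma\subset K^*$ be finitely generated of rank $r\ge1$, and let $B\ge1$. We say that $S$ has *defect at most $B$* if
$$\prod_{p\mid d}\big(1-\nu_p(S_p)\big)\le(B/d)^r \tag{4.1}$$
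for all squarefree products $d$ of primes in $P$. There is no restriction on $S_0$.

This covers the usual problems. Let $\Gamma_0$ consist of the elements of $K^*$ having a positive power in $\Gamma$, and put $I=[\Gamma_0:\mu_w\Gamma]$. Write $\overline\Gamma_p$ for the image of $\Gamma$ in $K^*/K^{*p}$. For $p\in P$, the number $p^r/\#\overline\Gamma_p$ divides $I$.

In Artin's problem, $S_p$ consists of the automorphisms that are nontrivial on $K(\Gamma^{1/p})$, a field of degree $(p-1)\#\overline\Gamma_p$. The defect is thus at most $I^{1/r}$. If one asks for reductions of index $m$, it is at most $mI^{1/r}$.

Put $u=\sqrt{\kappa/\log\kappa}$ and
$$\begin{aligned}h_w(\tau)&=\tau\log(w-1)-\tau\log\tau-(1-\tau)\log(1-\tau),\\ c_w&=\max_{0<\tau\le1-1/w}\sqrt{2/\tau}\;h_w(\tau).\end{aligned} \tag{4.2}$$
All terms $o(1)$ refer to $\kappa\to\infty$ with $K$ fixed. They are uniform in $r$, $\Gamma$ and $B$.

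**4.3. Lemma.** *For every $r\ge1$ there is $\sigma\in[0,2]$ with*
$$\Phi(r,\sigma):=\frac{\sigma\kappa}r+\sum_{i=1}^r\log\big(1+(w-1)i^{-\sigma}\big)\le(c_w+o(1))u.$$

**Proof.** Put $\tau=2u^2/r^2$. If $\tau\ge1-1/w$, take $\sigma=0$. Then $\Phi=u\sqrt{2/\tau}\log w\le c_wu$, because $h_w(1-1/w)=\log w$. If $r\ge u(\log\kappa)^2$, take $\sigma=2$. Then $\Phi\le2u/\log\kappa+2w=o(u)$.

In the remaining range, $2(\log\kappa)^{-4}<\tau<1-1/w$ and $\log r\sim\frac12\log\kappa$. Define $\sigma$ by
$$r^{-\sigma}=x:=\frac{\tau}{(w-1)(1-\tau)}<1.$$
As $\log(1/x)=O(\log\log\kappa)$, we have $\sigma=o(1)$. From $\kappa=\frac12\tau r^2\log\kappa$ we get
$$\sigma\kappa/r=(1+o(1))\,r\tau\log(1/x).$$
The mean of $i^{-\sigma}$ over $i\le r$ is at most $x/(1-\sigma)$. By concavity, the sum in $\Phi$ is at most
$$r\log\Big(1+\frac{(w-1)x}{1-\sigma}\Big)\le\frac{r}{1-\sigma}\log\frac1{1-\tau}.$$
Both contributions are positive, and $\tau\log(1/x)-\log(1-\tau)=h_w(\tau)$. Hence $\Phi\le(1+o(1))\,r\,h_w(\tau)\le(c_w+o(1))u$. ∎

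For $\chi\in X$, let $d(\chi)$ be the product of the $p\in P$ with $\chi_p\ne1$. By an *Euler product* we mean any function $S\mapsto\prod_i\phi_i(S_i)$. The complex-valued functions $\phi_i$ are arbitrary, and may depend on $\Gamma$ and $\kappa$.

**4.4. Theorem.** *Let $K$ be a number field with $w$ roots of unity.*

(a) *For every finitely generated $\Gamma\subset K^*$ of rank $r\ge1$, the set $Y=\{\chi\in X:d(\chi)\le wBe^{\kappa/r}\}$ has at most $B^2\exp((c_w+o(1))u)$ elements. For every $S$ of defect at most $B$,*
$$\sum_{\chi\notin Y}|\delta_\chi(S)|\le e^{-\kappa}.$$

(b) *For every large $\kappa$ there is a finitely generated $\Gamma\subset K^*$ with the following property. Any sum of Euler products that is within $e^{-\kappa}$ of $\delta(S)$ for all $S$ of defect at most $1$ has at least $\exp((c_w+o(1))u)$ summands.*

**Proof.** (a) A nontrivial $\chi_p$ has mean zero on $G_p$, so $|\int_{S_p}\chi_p\,d\nu_p|\le1-\nu_p(S_p)$. By 4.1 we get $|\delta_\chi(S)|\le(B/d(\chi))^r$. Outside $Y$ this is at most $w^{-r}e^{-\kappa}$, and there are at most $w^r$ terms by 2.3.

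To count $Y$, filter $X$ by the subgroups $X_{\le p}$ of characters for which $d(\chi)$ has no prime factor above $p$. Define $X_{<p}$ similarly, and put $n_p=[X_{\le p}:X_{<p}]$. Then $n_p\le w$ and $\prod_pn_p\le w^r$.

Once the components of $\chi$ at the primes above $p$ are fixed, there are $n_p$ possibilities for $\chi_p$, and at most one is trivial. Summing over the components one at a time, we obtain for $\sigma\ge0$
$$\sum_{\chi\in X}d(\chi)^{-\sigma}\le\prod_{p\in P}\big(1+(n_p-1)p^{-\sigma}\big).$$
For $0\le x\le1$, the function $y\mapsto\log(1-x+xe^y)$ is convex and vanishes at $0$. With $\theta_p=\log n_p/\log w$ this gives
$$\log\big(1+(n_p-1)p^{-\sigma}\big)\le\theta_p\log\big(1+(w-1)p^{-\sigma}\big).$$
Since $0\le\theta_p\le1$ and $\sum\theta_p\le r$, these bounds add up to at most $\sum_{i\le r}\log(1+(w-1)i^{-\sigma})$. With $\sigma$ from Lemma 4.3, Rankin's trick yields
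$$\#Y\le(wBe^{\kappa/r})^\sigma\sum_\chi d(\chi)^{-\sigma}\le(wB)^2e^{\Phi(r,\sigma)},$$
as required.

(b) We use the standard eigenvalue bound for the approximate rank of a matrix. Let $\tau$ attain the maximum in 4.2, and fix $0<\eta<1$. Take $\Gamma=\Gamma_r$ with $r=\lfloor(1-\eta)u\sqrt{2/\tau}\rfloor$.

For $x,y\in\mu_w^r$, define $S(x,y)$ as follows. Put $S_0=\psi^{-1}(x)$. Obtain $S_{p_i}$ from $G_{p_i}$ by deleting the inverse image of one class in $(\mathbf Z/p_i^{r+1}\mathbf Z)^*$ on which $\psi_i=y_i$. Put $S_p=G_p$ elsewhere. The deleted set has measure $\epsilon_i=1/((p_i-1)p_i^r)$, so the defect is at most $1$.

As $G$ projects onto $\prod_{p\in P}G_p$, we have
$$\delta(S(x,y))=\prod_{i=1}^r\big(w^{-1}-\epsilon_i\mathbf 1_{x_i=y_i}\big).$$
These numbers form a symmetric matrix, which is a Kronecker product. Its $i$-th factor has the eigenvalue $1-\epsilon_i$ once and the eigenvalue $-\epsilon_i$ with multiplicity $w-1$. Also $\prod_i(1-\epsilon_i)\ge\frac12$.

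Put $j=\lfloor\tau r\rfloor$. There are at least
$$\binom rj(w-1)^j=\exp\big(((1-\eta)c_w+o(1))u\big) \tag{4.5}$$
eigenvalues of absolute value at least $\frac12p_r^{-(r+1)j}$. The prime number theorem for progressions gives $\log p_r\sim\log r$, so $(r+1)j\log p_r\sim(1-\eta)^2\kappa$. For large $\kappa$, these eigenvalues exceed $w^re^{-\kappa}$ in absolute value.

A sum of $N$ Euler products, evaluated at the sets $S(x,y)$, gives a matrix of rank at most $N$. If each entry has error at most $e^{-\kappa}$, the error matrix has operator norm at most $w^re^{-\kappa}$. The approximating matrix is then injective on the span of the eigenvectors just counted. So $N$ is at least the number in 4.5. Let $\eta$ tend to $0$. ∎

## 5. Computing the correction factor

Take $K=\mathbf Q$, and let $\Gamma\not\subset\mathbf Q^{*2}$ be finitely generated of rank $r\ge1$. Write $M_n=\mathbf Q(\Gamma^{1/n})$ for the field generated by all $n$-th roots of elements of $\Gamma$. By [10, Theorem 4.6], which recovers the formula of Cangelmi and Pappalardi [2], the density in Artin's problem for $\Gamma$ is $E(\Gamma)\prod_p(1-[M_p:\mathbf Q]^{-1})$, where
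$$E(\Gamma)=1+\sum_{\substack{1\ne b\in\overline\Gamma_2\\ d(b)\equiv1\bmod4}}\ \prod_{p\mid2d(b)}\frac{-1}{(p-1)\#\overline\Gamma_p-1} \tag{5.1}$$
and $d(b)$ is the discriminant of $\mathbf Q(\sqrt b)$.

The input of our problem consists of an integer $\kappa\ge2$, generators of $\Gamma$ written as fractions of total binary length $\ell$, and the primes occurring in them. The *exponential time hypothesis* asserts, in a form justified by [4], that for some $\epsilon>0$ no algorithm decides 3-SAT with $m$ clauses in time $O(e^{\epsilon m})$.

**5.2. Theorem.** (a) *A deterministic algorithm computes $E(\Gamma)$ within $e^{-\kappa}$ in time $\ell^{O(1)}\exp((c_2+o(1))u)$.*

(b) *Computing $E(\Gamma)$ exactly is NP-hard. Under the exponential time hypothesis, there is $c>0$ for which the running time $\ell^{O(1)}\exp(cu)$ in* (a) *is impossible.*

**Proof.** (a) Linear algebra on the exponent vectors gives $r$, the required $\#\overline\Gamma_p$, and the subgroup $C\subset\overline\Gamma_2$ defined by $d(b)\equiv1\bmod4$. An element of $C$ is determined by its valuations modulo $2$, so $\dim C\le r$.

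The index $I$ divides every $r\times r$ minor of the matrix of exponent vectors. Each vector has norm at most $\ell$, so $I\le\ell^r$. For odd $p$ we have $(p-1)\#\overline\Gamma_p-1\ge\#\overline\Gamma_p$. The term for $b$ in 5.1 thus has absolute value at most $(\ell/|d(b)|)^r$.

Choose an integer $D$ between $2\ell e^{\kappa/r}$ and $8\ell e^{\kappa/r}$. The terms with $|d(b)|>D$ have total absolute value at most $e^{-\kappa}$.

Put a basis of $C$ in reduced echelon form, with pivot primes $q_1,\dots,q_k$. If $b$ is the product of the basis elements indexed by $J$, then $\prod_{j\in J}q_j$ divides $d(b)$. It therefore suffices to add the terms for all $J$ with $\prod_{j\in J}q_j\le D$. The number of these is at most
$$D^\sigma\prod_j(1+q_j^{-\sigma})\le(8\ell)^2e^{\Phi(r,\sigma)},$$
and Lemma 4.3 applies with $w=2$. The family of such $J$ is closed under taking subsets, so backtracking lists it in time polynomial in $\ell$ and $\kappa$ per member. All terms have a common denominator of length $\ell^{O(1)}$. This proves (a).

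(b) We use the familiar encoding of a clause by seven linear forms. Take a 3-SAT formula with $m$ clauses, $m$ large, in $n\le3m$ variables that all occur. For an assignment $x\in\mathbf F_2^n$, let $y_j\in\mathbf F_2^3$ list the values of the literals in clause $j$. Define $c(x)\in\mathbf F_2^{7m}$ by
$$c(x)_{j,v}=1+v\cdot y_j\qquad(1\le j\le m,\ 0\ne v\in\mathbf F_2^3).$$
A satisfied clause contributes $3$ to the Hamming weight $|c(x)|$, and an unsatisfied one contributes $7$. The map $x\mapsto c(x)$ is affine, injective and never zero. Its image is therefore $C'\setminus C$ for subspaces $C\subset C'$ of dimensions $n$ and $n+1$.

The interval $(m^3,2m^3]$ contains at least $7m^2$ primes congruent to $1\bmod4$. So we can find, in polynomial time, $r=7m$ such primes in an interval $(T,T+m^2]$ with $T\ge m^3$ an integer. Label the coordinates by these primes, and identify vectors with squarefree products.

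Let $\Gamma$ and $\Gamma'$ be generated by the squares of these primes together with a basis of $C$ and of $C'$, respectively. Their images modulo squares are $C$ and $C'$. For odd $p$, both have image of order $p^r$ modulo $p$-th powers. Since $|c(x)|\equiv m\bmod2$, formula 5.1 gives
$$(2^{n+1}-1)(1-E(\Gamma'))-(2^n-1)(1-E(\Gamma))=(-1)^mZ,$$
where
$$Z=\sum_x\prod_{p\mid c(x)}\frac1{(p-1)p^r-1}.$$
Every factor lies between $((1+1/m)T)^{-r-1}$ and $T^{-r-1}$. If the formula is satisfiable, then $Z\ge z:=(e^3T^{3m})^{-r-1}$. If it is not, then $Z\le2^nT^{-(3m+4)(r+1)}\le z/2$.

Knowing both correction factors within $2^{-n-5}z$ thus decides satisfiability. This takes $\ell=m^{O(1)}$ and $\kappa=O(m^2\log m)$, so $u=O(m)$. Both assertions follow. ∎

## 6. Vanishing of the density

We keep $K=\mathbf Q$. A vanishing criterion for arbitrary $S$ in rank one is given in [7, Corollary 3.4]. In higher rank, [10, Section 6] handles multiple primitive roots by looking for one admissible automorphism, following Lenstra [6, Theorem 4.1]. The nonnegative integral 3.4 turns that idea into a criterion for all $\Gamma$ and $S$.

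For odd $p$, the group $Q_p$ has order $2$, and its nontrivial character $\lambda_p$ is the lifted Legendre symbol. Suppose that $\prod_p\nu_p(S_p)>0$. Call $p$ *rigid* if $\lambda_p$ has the same value $\epsilon_p$ almost everywhere on $S_p$. Such a prime has $\nu_p(S_p)\le\frac12$, so there are only finitely many.

**6.1. Theorem.** *Let $\Gamma\subset\mathbf Q^*$ be any subgroup, and suppose that $\prod_p\nu_p(S_p)>0$. Then $\delta(S)>0$ if and only if $S_2$ contains a set of positive measure whose elements $g$ satisfy*
$$g(\sqrt d)=\sqrt d\,\prod_{p\mid d}\epsilon_p$$
*for all squarefree $d\equiv1\bmod4$ that have only rigid prime factors and satisfy $\sqrt d\in K_2$.*

**Proof.** If an odd prime $p$ is not rigid, both values of $f_p$ are positive and at least $2\nu_p(S_p)-1$. As $\sum_p(1-\nu_p(S_p))$ converges, the product of these $f_p$ has a positive lower bound. If $p$ is rigid, $f_p$ is a positive multiple of the indicator function of $\lambda_p=\epsilon_p$.

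By 3.4, we have $\delta(S)>0$ exactly when
$$U=\{g\in G:g_2\in S_2\text{ and }\lambda_p(g)=\epsilon_p\text{ for all rigid }p\}$$
has positive measure. The signs $\epsilon_p$ specify an automorphism of the finite multiquadratic field cut out by these $\lambda_p$. An element of $G_2$ is compatible with it precisely when the two agree on the intersection of that field with $K_2$. This is the stated condition. ∎

For reductions of prescribed index $m$, Lenstra [6] listed the vanishing cases for cyclic $\Gamma$. Abdullah, Ali Mustafa and Pappalardi [1] gave sufficient conditions in higher rank, proved necessity for odd $m$, and left the general characterization open.

**6.2. Corollary.** *Let $\Gamma\subset\mathbf Q^*$ be finitely generated of positive rank. The density for reductions of index $m$ vanishes if and only if $M_{2m}=M_m$ or $M_{3m}=M_m$.*

**Proof.** For $p^a\parallel m$ with $a\ge0$, the open set $S_p$ consists of the automorphisms that are trivial on $M_{p^a}$ but not on $M_{p^{a+1}}$. Either equality makes $G\cap S$ empty.

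Suppose that neither holds. A group is not the union of two proper subgroups, so there is a nonempty open set $U'$ of $g\in G$ that are trivial on $M_m$ and nontrivial on both $M_{2m}$ and $M_{3m}$. In particular $S_2$ and $S_3$ are nonempty.

For $p\ge5$, the maximal abelian subfield of $M_{p^a}$ is $\mathbf Q(\mu_{p^a})$, so $S_p$ is nonempty too. For almost all $p$ we have $1-\nu_p(S_p)\le1/(p(p-1))$. Hence $\prod_p\nu_p(S_p)>0$.

A prime $p\ge5$ not dividing $m$ is not rigid, since $\mathbf F_p^*\setminus\{1\}$ contains both squares and nonsquares. The odd divisors $p$ of $m$ have $\epsilon_p=1$. If $3$ is rigid, then $\lambda_3=\epsilon_3$ on the whole open set $S_3$. Thus $U'\subset U$, and the density is positive. ∎

For the multiple primitive root problem of Matthews [9], vanishing is much harder to decide.

**6.3. Theorem.** *Given factored integers $a_1,\dots,a_n\ne0,\pm1$, it is NP-complete to decide whether the density for all $a_i$ being primitive roots is positive.*

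**Proof.** By [10, Theorems 5.6 and 6.2], the density is positive if and only if both of the following hold:

1. There is a homomorphism $w_2:\overline\Gamma_2\to\{\pm1\}$ with $w_2(a_i)=-1$ for all $i$.
2. If $-3\in\ker w_2$, some character $\overline\Gamma_3\to\mu_3$ is nontrivial on every $a_i$.

These conditions place the problem in NP.

For hardness we use the classical description of graph colourings by characters. Given a graph, attach distinct primes $q_v>5$ to its vertices. Take the integer $-4\cdot15^3$, and one integer $5^3q_v^2q_{v'}^4$ for each edge $vv'$.

Modulo squares these are $-15$ and $5$. So $w_2$ exists, and $w_2(-3)=1$. Modulo cubes they are $4$ and $q_{v'}/q_v$. Characters of $\overline\Gamma_3$ extend to $\mathbf Q^*/\mathbf Q^{*3}$, where the values at primes can be chosen freely. The second condition therefore holds exactly when the graph is 3-colourable. ∎

## Appendix: numerical values

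The table gives the constants of 3.1 and 4.2, rounded to two decimals where they are not exact. It covers all quadratic fields and all fields with a real embedding.

| $w$ | $t(w)$ | $s(w)$ | $c_w$ |
|---|---|---|---|
| 2 | 1 | 2/3 | 1.59 |
| 4 | 1.54 | 0.87 | 2.49 |
| 6 | 1.65 | 0.90 | 3.00 |
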